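\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Minimizing movements with non-concave mobility]{Minimizing movements for the follow-the-leader model with non-concave mobility}
\author{Claude}
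\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the joint many-particle and continuous-time limit of the JKO scheme for the Follow-the-Leader model, without assuming that the mobility $m$ is concave. The limit depends on the product of the number of particles $N$ and the time step $\tau$. If $N\tau\to0$ or, under a structural condition on the velocity, if $N\tau$ stays below a fixed threshold, the scheme converges to the entropy solution of the Lighthill--Whitham--Richards equation. If $N\tau\to+\infty$, it converges to the entropy solution of the conservation law in which $m$ is replaced by its concave envelope. Hence the two limits commute if and only if $m$ is concave, and otherwise this implicit scheme is subject to a CFL condition. We also show that the obstruction is intrinsic: there is a distance for which entropy solutions are gradient flows of the potential energies if and only if $m$ is concave.
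\end{abstract}

\maketitle

\section{Introduction}

In a Follow-the-Leader (FTL) model, ordered vehicles $x_0<\dots<x_N$ travel on a line, each at a speed dictated by the gap in front of it. Given a non-increasing velocity function $\theta$ and a potential $V$ with force $a\coloneqq-V'>0$, the equations of motion are
\begin{equation}\label{eq:FTL}
\dot x_i=a(x_i)\,\theta\left(\frac1{N(x_{i+1}-x_i)}\right)\quad\text{for }i<N,\qquad \dot x_N=a(x_N)\,\theta(0).
\end{equation}
As $N\to+\infty$, they approximate the Kru\v{z}kov entropy solution~\cite{Kru} of the Lighthill--Whitham--Richards (LWR) equation
\begin{equation}\label{eq:LWR}
\partial_t\rho+\partial_x\big(a(x)m(\rho)\big)=0,\qquad m(\rho)\coloneqq\rho\,\theta(\rho);
\end{equation}
see~\cite{DFR15,DFSt}, and~\cite{DFIR} for a fully discrete version.

Formally, \eqref{eq:LWR} is the gradient flow of $\V(\rho)=\int V\rho\,\dd x$ for the transport distance $d_m$ with mobility $m$ of~\cite{DNS09,LM10}. The energy balance alone does not single out the entropy solution. One therefore asks whether the minimizing-movement, or JKO, scheme~\cite{JKO98,AGS08} does; see the survey~\cite{DF16}. Otto~\cite{Otto99} and Gigli and Otto~\cite{GO13} established such a selection for Burgers' equation, using a two-phase Wasserstein distance. For concave mobilities, Di Marino, Portinale and Radici~\cite{DPR24} introduced a distance $d_\theta$ between particle configurations and proved that, at fixed time step $\tau$, its JKO scheme converges to that of $d_m$ as $N\to+\infty$. They proposed to complete this result to a commuting diagram of limits in $N$ and $\tau$. Caponi, Di Francesco and Radici~\cite{CDR26} recently added one side of the diagram: at fixed $N$, the particle JKO scheme converges to~\eqref{eq:FTL} as $\tau\to0^+$. They leave open the limit taken in the opposite order.

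Concavity of $m$ makes the action defining $d_m$ convex, and the continuum theory rests on it. Without it the distance can even vanish identically, as shown for superlinear mobilities in~\cite[Appendix~A]{GJL}. Yet non-concave fluxes are common in traffic flow and in sedimentation. Moreover, concavity is needed neither in~\cite{CDR26}, nor for the many-particle limit of~\eqref{eq:FTL}, nor for the energy-dissipation balance obtained by Fagioli and Tse~\cite{FT22}.

The purpose of this paper is to determine what the particle JKO scheme computes when $N\to+\infty$ and $\tau\to0^+$ together, for a general mobility. It turns out that the diagram does not commute in general, and that the transition takes place at the scale $\tau\sim1/N$.

Let us describe the setting. We fix a maximal density $R>0$ and assume, as in~\cite{CDR26}, that
\begin{equation}\label{eq:theta}
\theta\in C^1([0,R]),\qquad\theta'\le0,\qquad\theta>0\text{ on }[0,R),\qquad\theta(R)=0.
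\end{equation}
On the potential we assume that
\begin{equation}\label{eq:V}
a=-V'\in C^2_b(\R),\qquad\inf a>0,
\end{equation}
where $C^2_b$ means that $a$, $a'$, $a''$ are continuous and bounded. We set $\ell\coloneqq1/R$ and $v(s)\coloneqq\theta(1/s)$ for $s\in[\ell,+\infty]$. The \emph{gaps} of $x\in\R^{N+1}$ are $s_i(x)\coloneqq N(x_{i+1}-x_i)$ for $0\le i<N$, and $s_N\coloneqq+\infty$. On the cone $\K_N\coloneqq\{x:s_i(x)\ge\ell\text{ for all }i\}$, the distance of~\cite{DPR24,CDR26} is
\[
d_\theta(x,y)^2\coloneqq\inf\left\{\frac1{N+1}\sum_{i=0}^N\int_0^1\frac{\dot u_i^2}{v(s_i(u))}\,\dd t:\ u\in W^{1,2}((0,1);\K_N),\ u(0)=x,\ u(1)=y\right\},
\]
with the convention $0/0=0$. To $x\in\K_N$ we associate the density
\[
\rho[x]\coloneqq\sum_{i=0}^{N-1}\frac1{s_i(x)}\mathbf 1_{[x_i,x_{i+1})}.
\]
It belongs to the set $\X$ of compactly supported probability densities with values in $[0,R]$. We fix $\rho^0\in\X$ and configurations $x^{0,N}\in\K_N$, for instance the quantiles of $\rho^0$, such that
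\begin{equation}\label{eq:data}
\sup_{N,i}|x^{0,N}_i|<+\infty,\qquad\rho[x^{0,N}]\rightharpoonup\rho^0\quad\text{weakly in }L^1(\R).
\end{equation}
Starting from $x^0=x^{0,N}$, we choose arbitrary minimizers
\begin{equation}\label{eq:JKO}
x^n\in\operatorname*{argmin}_{y\in\K_N}\left\{\frac1{2\tau}d_\theta(x^{n-1},y)^2+\frac1{N+1}\sum_{i=0}^NV(y_i)\right\},\qquad n\ge1.
\end{equation}
The \emph{JKO curve} $x(t)$ joins $x^{n-1}$ to $x^n$ along a constant-speed minimizing geodesic during the time interval $[(n-1)\tau,n\tau]$, and $\rho_{N,\tau}(t)\coloneqq\rho[x(t)]$. We measure convergence by
\[
\dist_T(\rho^1,\rho^2)\coloneqq\sup_{0\le t\le T}W_1(\rho^1(t),\rho^2(t)),
\]
where $W_1$ is the $1$-Wasserstein distance. Our first result concerns short time steps. Part of it requires the following condition, in which $\omega(s)\coloneqq\min\{1,s-\ell\}$.
\begin{itemize}
\item[(H)] We have $v\in C^2((\ell,+\infty))$ and $v'>0$ on $(\ell,+\infty)$. There is $M\ge1$ such that $\omega|v''|\le Mv'$, and such that $v'(s)\le Mv'(p)$ whenever $\ell<s\le p\le\ell+1$ or $\ell+1\le p\le s$.
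\end{itemize}
Condition (H) holds if $-\theta'(\rho)=\rho^{j}(R-\rho)^{l}g(\rho)$ with $j,l\ge0$ and $g\in C^1([0,R])$ positive. This covers every $\theta\in C^2([0,R])$ with $\theta'<0$, as well as the laws $(1-\rho/R)^n$ with $n>1$. It also holds for the optimal velocity function $v(s)=\tanh(s-\ell-2)+\tanh2$ of~\cite{Bando}. In the last two examples $m$ is not concave.

\begin{theorem}\label{thm:short}
Assume~\eqref{eq:theta}--\eqref{eq:data}, let $T>0$, and let $\rho$ be the entropy solution of~\eqref{eq:LWR} with datum $\rho^0$.
\begin{itemize}
\item[(i)] If $N\to+\infty$ and $N\tau\to0$, then $\dist_T(\rho_{N,\tau},\rho)\to0$.
\item[(ii)] If \textup{(H)} holds, there is $\lambda_0>0$, depending only on $\theta$ and $V$, such that $\dist_T(\rho_{N,\tau},\rho)\to0$ as $N\to+\infty$ with $N\tau\le\lambda_0$. If in addition $m$ is not affine on any interval, the convergence is also strong in $L^1((0,T)\times\R)$.
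\end{itemize}
\end{theorem}

For long time steps the scheme still selects an entropy solution, but of another equation. Let $\hat m$ be the concave envelope of $m$ on $[0,R]$.

\begin{theorem}\label{thm:long}
Assume~\eqref{eq:theta}--\eqref{eq:data}, let $T>0$, and let $\hat\rho$ be the entropy solution of
\begin{equation}\label{eq:relaxed}
\partial_t\hat\rho+\partial_x\big(a(x)\hat m(\hat\rho)\big)=0
\end{equation}
with datum $\rho^0$. If $\tau\to0^+$ and $N\tau\to+\infty$, then $\dist_T(\rho_{N,\tau},\hat\rho)\to0$ and
\begin{equation}\label{eq:platoons}
\int_0^T\!\!\int_\R(\hat m-m)(\rho_{N,\tau})\,\dd x\,\dd t\to0.
\end{equation}
\end{theorem}

By~\eqref{eq:platoons}, the discrete densities avoid the set $\{m<\hat m\}$. Wherever $\hat\rho$ takes values in this set, the particles thus split into denser and sparser platoons, which together carry more flux than a uniform stream.

\begin{corollary}\label{cor:commute}
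Assume~\eqref{eq:theta}--\eqref{eq:data} and let $T>0$. Then
\begin{equation}\label{eq:iterated}
\lim_{N\to+\infty}\limsup_{\tau\to0^+}\dist_T(\rho_{N,\tau},\rho)=0,\qquad\lim_{\tau\to0^+}\limsup_{N\to+\infty}\dist_T(\rho_{N,\tau},\hat\rho)=0.
\end{equation}
If $m(\rho^0)<\hat m(\rho^0)$ on a set of positive measure, then $\dist_T(\rho,\hat\rho)>0$, and there is $\lambda_1>0$ such that
\[
\dist_T(\rho_{N,\tau},\rho)\ge\tfrac12\dist_T(\rho,\hat\rho)\qquad\text{whenever }N\tau\ge\lambda_1\text{ and }\tau\le1/\lambda_1.
\]
In particular, the two limits commute for every datum if and only if $m$ is concave.
\end{corollary}

Thus, for non-concave $m$, the CFL condition in Theorem~\ref{thm:short}(ii) is optimal up to the value of the constant, although the scheme is implicit and decreases the energy for every $\tau$. For concave $m$, the second limit in~\eqref{eq:iterated} shows that the order of limits left open in~\cite{DPR24,CDR26} also leads to the entropy solution of~\eqref{eq:LWR}. The resulting picture is the following.
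\[
\begin{tikzcd}[column sep=8em,row sep=4.5em]
\text{particle JKO scheme}
\arrow[r,"N\tau\to+\infty","\text{Theorem \ref{thm:long}}"']
\arrow[d,"\tau\to0^+"',"\text{\cite{CDR26}}"]
\arrow[dr,"N\tau\le\lambda_0","\text{Theorem \ref{thm:short}}"']
&\partial_t\hat\rho+\partial_x(a\,\hat m(\hat\rho))=0
\arrow[d,equal,"\text{iff $m$ is concave}"]\\
\text{FTL system}
\arrow[r,"N\to+\infty","\text{\cite{DFR15,DFSt}}"']
&\partial_t\rho+\partial_x(a\,m(\rho))=0
\end{tikzcd}
\]

One may hope that a better choice of distance would give a metric gradient structure to~\eqref{eq:LWR} for non-concave $m$. Our last result excludes this. We say that a distance $d\colon\X^2\to[0,+\infty]$ \emph{generates}~\eqref{eq:LWR} if, for every $V$ with $V'\in C_c^\infty(\R)$ and every datum in $\X$, the entropy solution is locally $d$-absolutely continuous on $[0,+\infty)$ and
\begin{equation}\label{eq:maxslope}
-\frac{\dd}{\dd t}\V(\rho(t))=|\rho'|^2(t)=|\partial\V|^2(\rho(t))\qquad\text{for a.e.\ }t>0.
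\end{equation}
Here $|\rho'|$ and $|\partial\V|$ are the metric derivative and the local slope with respect to $d$, so that~\eqref{eq:maxslope} is the usual identity for curves of maximal slope~\cite[Chapter~1]{AGS08}.

\begin{theorem}\label{thm:nogo}
Assume~\eqref{eq:theta}. There exists a distance generating~\eqref{eq:LWR} if and only if $m$ is concave.
\end{theorem}

We prove Theorems~\ref{thm:short} and~\ref{thm:long} by showing that the distribution function of the limit is a viscosity solution, in the spirit of Barles and Souganidis~\cite{BS91}. Their theorem does not apply, since we have no comparison principle for~\eqref{eq:JKO}; see Remark~\ref{rem:linear}, and~\cite{BC26} for a recent approach to other non-monotone schemes. The case $N\tau\to0$ follows quickly from an estimate in~\cite{CDR26}. When $N\tau$ is of order one, however, the available bound on the defect with respect to~\eqref{eq:FTL} no longer tends to zero. We then replace the maximum principle by a Lyapunov functional. It is built from exponential weights, as in the Hopf--Cole transformation, and from a corrector which vanishes at both ends of each time step. When $N\tau\to+\infty$, we compare the minimizer with a travelling train of platoons through a level-set iteration of De Giorgi type. This bounds the flux from below, and an energy identity gives the opposite bound.

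It is well known that minimizing movements along a family of functionals may depend on the ratio between the time step and a microscopic scale; see~\cite{Braides,ABZ}. Travelling waves which beat uniform profiles for non-concave mobilities appear in the theory of current fluctuations~\cite{BD05}. We do not identify the limit when $N\tau$ tends to a finite value larger than $\lambda_0$, and we do not obtain rates of convergence.

The paper is organized as follows. Section~\ref{sec:prelim} collects the properties of the JKO curve and reduces the identification of the limit to a local statement about particles. Theorem~\ref{thm:short} is proved in Section~\ref{sec:short}, Theorem~\ref{thm:long} and Corollary~\ref{cor:commute} in Section~\ref{sec:long}, and Theorem~\ref{thm:nogo} in Section~\ref{sec:nogo}.

\section{Framework and preliminary results}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:long} we assume~\eqref{eq:theta}--\eqref{eq:data} and fix a sequence $(N,\tau)=(N_k,\tau_k)$ with $N\to+\infty$ and $\tau\to0^+$. We write $\rho_k\coloneqq\rho_{N,\tau}$, and otherwise mostly omit the index $k$. We set
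\[
\lambda\coloneqq N\tau,\qquad t_n\coloneqq n\tau.
\]
On the \emph{step} $(t_{n-1},t_n]$ we also use the microscopic time $\sigma\coloneqq N(t-t_{n-1})\in(0,\lambda]$. We adopt the conventions $s_{-1}=s_N=+\infty$ and $v'(+\infty)=0$, and $\|\cdot\|$ denotes the supremum norm.

\subsection{The JKO curve}

The minimizers in~\eqref{eq:JKO} and the geodesics joining them exist by~\cite[Lemmas~2.3 and~3.1]{CDR26}. The next statement collects~\cite[Lemmas~2.3 and~3.2, Propositions~2.8, 2.10 and~3.3]{CDR26}, after a linear change of the time variable. None of these results assumes that $m$ is concave.

\begin{proposition}\label{prop:CDR}
For every $n\ge1$, the JKO curve has the following properties.
\begin{itemize}
\item[(a)] Among all $u\in W^{1,2}((t_{n-1},t_n);\K_N)$ with $u(t_{n-1})=x^{n-1}$, it minimizes
\[
\sum_{i=0}^N\left(\int_{t_{n-1}}^{t_n}\frac{\dot u_i^2}{2v(s_i(u))}\,\dd t+V(u_i(t_n))\right).
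\]
\item[(b)] It is of class $C^1$ on $[t_{n-1},t_n]$. On $(t_{n-1},t_n]$ we have $s_i>\ell$, and the functions $\alpha_i\coloneqq\dot x_i/v(s_i)$ are positive and satisfy
\begin{equation}\label{eq:EL}
\partial_\sigma\alpha_i=\tfrac12v'(s_i)\alpha_i^2-\tfrac12v'(s_{i-1})\alpha_{i-1}^2,\qquad\alpha_i(t_n)=a(x_i^n),\qquad0\le i\le N.
\end{equation}
\item[(c)] On $(t_{n-1},t_n]$ we have $\sum_iv(s_i)\alpha_i^2=\sum_iv(s_i(x^n))\,a(x_i^n)^2$.
\end{itemize}
\end{proposition}

On the step $(t_{n-1},t_n]$ we define
\[
a_i\coloneqq a(x_i^n),\qquad\beta_i\coloneqq\alpha_i-a_i,
\]
so that $\beta_i(t_n)=0$. The following bound is essentially~\cite[Lemma~4.2]{CDR26}.

\begin{lemma}\label{lem:alpha}
If $2\lambda\|a\|\|v'\|\le1$, then $0<\alpha_i\le2\|a\|$ and $|\beta_i|\le2\lambda\|a\|^2\|v'\|$ for all $i$.
\end{lemma}

\begin{proof}
If $i=0$ or $\alpha_{i-1}\le2\|a\|$, then $\partial_\sigma\alpha_i\ge-2\|a\|^2\|v'\|$ by~\eqref{eq:EL}. Integrating backwards from $\sigma=\lambda$ gives $\alpha_i\le2\|a\|$. By induction this holds for all $i$, and then $|\partial_\sigma\beta_i|\le2\|a\|^2\|v'\|$.
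\end{proof}

\subsection{Compactness and viscosity solutions}

We shall use the classical correspondence between entropy and viscosity solutions~\cite{Kru,CL83,KR02}. It holds because both are limits of the same vanishing viscosity approximation.

\begin{lemma}\label{lem:HJ}
Let $a\in C_b^2(\R)$, $\rho^0\in\X$, and let $f\colon\R\to\R$ be Lipschitz and vanish outside $(0,R)$. The equation $\partial_t\rho+\partial_x(af(\rho))=0$ has a unique entropy solution with datum $\rho^0$. It takes values in $\X$ and is continuous in time with values in $L^1(\R)$. Its primitive $\int_{-\infty}^x\rho(t,y)\,\dd y$ is the unique bounded uniformly continuous viscosity solution on $[0,T]\times\R$ of
\begin{equation}\label{eq:HJ}
\partial_tU+a(x)f(\partial_xU)=0,\qquad U(0,x)=\int_{-\infty}^x\rho^0(y)\,\dd y.
\end{equation}
\end{lemma}

Let $U_k(t,x)\coloneqq\int_{-\infty}^x\rho_k(t,y)\,\dd y$. This function is non-decreasing and $R$-Lipschitz in $x$, non-increasing in $t$, and $U_k(t,x_i(t))=i/N$. By Proposition~\ref{prop:CDR}(c),
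\[
\frac1N\sum_{i=0}^N\dot x_i^2\le2\theta(0)^2\|a\|^2.
\]
Hence, on every $[0,T]$, the curves $\rho_k$ are equi-Lipschitz for $W_1$ and have bounded second moments, and $x_N-x_0\le C_T\sqrt N$. By the Ascoli--Arzel\`a theorem we may pass to a subsequence such that, for all $T>0$,
\[
\dist_T(\rho_k,\rho_\infty)\to0,\qquad U_k\to U\quad\text{uniformly on }[0,T]\times\R.
\]
Here $\rho_\infty=\partial_xU$, and $U$ is uniformly continuous and has the initial value in~\eqref{eq:HJ}. By Lemma~\ref{lem:HJ}, to prove convergence in $\dist_T$ it suffices to show that every such $U$ solves~\eqref{eq:HJ}, with $f=m$ or $f=\hat m$ respectively.

We record two further facts. The function $\frac1N\sum_i\mathbf 1_{\{x>x_i(t)\}}$ differs from $U_k$ by at most $1/N$, so that
\begin{equation}\label{eq:flux}
\frac1N\sum_{i=0}^N\int\dot x_i\,\psi(t,x_i)\,\dd t\to\langle-\partial_tU,\psi\rangle\qquad\text{for all }\psi\in C_c^\infty((0,+\infty)\times\R).
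\end{equation}
Moreover $v(s_i)/N=(x_{i+1}-x_i)\,m(1/s_i)$ for $i<N$. Thus, for bounded Lipschitz $\psi\colon\R\to\R$ and $t\le T$,
\begin{equation}\label{eq:riemann}
\left|\frac1N\sum_{i=0}^Nv(s_i)\psi(x_i)-\int_\R m(\rho_k)\psi\,\dd x\right|\le\frac{C_T}{\sqrt N}\big(\|\psi\|+\|\psi'\|\big).
\end{equation}

We now translate the viscosity inequalities into Lagrangian variables. Let $\varsigma\in\{-1,1\}$, and let $\varphi$ be a smooth function such that $\varsigma(U-\varphi)$ has a strict local minimum, equal to zero, at a point $(\bar t,\bar x)$ with $\bar t>0$. Necessarily $\partial_x\varphi(\bar t,\bar x)\in[0,R]$. If $\partial_x\varphi(\bar t,\bar x)\in(0,R)$, we speak of a \emph{contact of sign $\varsigma$}. In this case we put $\bar z\coloneqq U(\bar t,\bar x)$, define $\Phi$ near $(\bar t,\bar z)$ by $\varphi(t,\Phi(t,z))=z$ and $\Phi(\bar t,\bar z)=\bar x$, and set
\[
p\coloneqq\partial_z\Phi(\bar t,\bar z)\in(\ell,+\infty),\qquad\bar u\coloneqq\partial_t\Phi(\bar t,\bar z),\qquad\bar a\coloneqq a(\bar x).
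\]
The supersolution ($\varsigma=1$) or subsolution ($\varsigma=-1$) inequality for~\eqref{eq:HJ} then reads
\begin{equation}\label{eq:visc}
\varsigma\big(\bar u-\bar a\,pf(1/p)\big)\le0.
\end{equation}
Finally, we define
\[
y_i(t)\coloneqq\varsigma\big(x_i(t)-\Phi(t,i/N)\big),\qquad Q_r\coloneqq\big\{(t,i):|t-\bar t|\le r,\ |i/N-\bar z|\le r,\ 0\le i\le N\big\}.
\]

\begin{lemma}\label{lem:contact}
At a contact we have $\bar z<1$ if $\varsigma=1$, and $\bar z>0$ if $\varsigma=-1$. For all sufficiently small $r>0$,
\begin{equation}\label{eq:contact}
\lim_{k\to+\infty}\max_{Q_r}y=0,\qquad\limsup_{k\to+\infty}\sup_{Q_r\setminus Q_{r/2}}y<0.
\end{equation}
\end{lemma}

\begin{proof}
The two cases are symmetric, so let $\varsigma=1$. Since $\varphi\le U\le1$ near $(\bar t,\bar x)$ and $\partial_x\varphi>0$, we have $\bar z<1$. Suppose that, along a subsequence, points $(t,i)\in Q_r$ satisfy $(t,i/N)\to(t',z')$ and $\liminf y_i(t)\ge\eta$ for some small $\eta\ge0$. Then
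\[
z'=\lim U_k(t,x_i(t))\ge U(t',\Phi(t',z')+\eta)\ge\varphi(t',\Phi(t',z')+\eta)\ge z'.
\]
Equality throughout forces $\eta=0$ and $(t',z')=(\bar t,\bar z)$. This gives $\limsup\max_{Q_r}y\le0$ and the second claim in~\eqref{eq:contact}. On the other hand, for large $k$ there is a smallest $i\le N$ with $i/N>U_k(\bar t,\bar x)$. It satisfies $x_i(\bar t)>\bar x$ and $i/N\to\bar z$, whence $\liminf y_i(\bar t)\ge0$.
\end{proof}

\section{Convergence of the JKO scheme under a CFL condition}\label{sec:short}

In this section $\lambda$ is small enough for Lemma~\ref{lem:alpha} to apply. Unless otherwise stated, $C$ denotes constants which depend only on $\theta$ and $V$.

\subsection{The viscosity inequalities}

When $\lambda\to0$, a pointwise argument suffices.

\begin{lemma}\label{lem:zero}
If $\lambda\to0$, then $\varsigma(\bar u-\bar av(p))\le0$ at every contact.
\end{lemma}

\begin{proof}
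Let $(t,i)$ maximize $y$ on $Q_r$. By~\eqref{eq:contact}, applied to $r,r/2,r/4,\dots$, we have $(t,i/N,x_i(t))\to(\bar t,\bar z,\bar x)$. Hence $\alpha_i(t)\to\bar a$ by Lemma~\ref{lem:alpha}. If $i<N$, then $y_{i+1}(t)\le y_i(t)$, which gives $\varsigma(v(s_i)-v(p))\le o(1)$. If $i=N$, then $\varsigma=-1$ and the same inequality is obvious. The left derivative of $y_i$ at $t$ is non-negative, so $\varsigma\bar u\le\varsigma v(s_i)\alpha_i+o(1)\le\varsigma\bar av(p)+o(1)$.
\end{proof}

For fixed $\lambda$ we replace the maximum of $y$ by a sum of exponentials. The next lemma provides the dissipation of this sum. It is essential that its constants do not depend on $p$.

\begin{lemma}\label{lem:structure}
Assume \textup{(H)}. For $p,s\in(\ell,+\infty)$ set
\[
c\coloneqq v'(p),\qquad K\coloneqq\frac{8M}{\omega(p)},\qquad H\coloneqq v(s)-v(p),\qquad\zeta\coloneqq\min\{1,K|s-p|\},
\]
and let $\kappa=\pm K$. Then:
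\begin{itemize}
\item[(a)] $Kv(p)\le C$, and $Kv(p)v'(s)\le Cc$ if $s\ge p$;
\item[(b)] if $\zeta<1$, then $|v'(s)-c|\le c\zeta$ and $K|H|\le2c\zeta$;
\item[(c)] $c(e^{\kappa(s-p)}-1)-\kappa H\ge\frac1{18}\,c\max\{1,e^{\kappa(s-p)}\}\,\zeta^2+\frac1{12}K|H|\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $v$ is bounded and Lipschitz with $v(\ell)=0$, we have $v\le C\omega$, so $Kv(p)\le C$. If $s\ge p\ge\ell+1$, then $v'(s)\le Mc$. If $p\le\ell+1$, then $v(p)\le Mc\,\omega(p)$. This proves (a).

Let $z\coloneqq K|s-p|$ and $s_*\coloneqq\ell+\omega(p)/2$, so that $K(p-s_*)\ge4M$. On $[s_*,+\infty)$ we have $|(\log v')'|\le K/4$, hence
\[
e^{-z/4}\le v'(s)/c\le e^{z/4}\qquad\text{for }s\ge s_*.
\]
This implies (b). For $s<s_*$ we get $v'(s)\le Mv'(s_*)\le ce^{z/2}$ and $K|H|\ge K(v(p)-v(s_*))\ge4c(1-e^{-M})\ge2c$. By integration, for all $s$,
\[
2c(1-e^{-z/2})\le K|H|\le2c(e^{z/2}-1).
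\]
Call $D$ the left-hand side of (c). If $\kappa(s-p)\ge0$, then $D=c(e^z-1)-K|H|\ge c(e^{z/2}-1)^2$. The last quantity equals $ce^z(1-e^{-z/2})^2$ and is at least $\frac12K|H|(e^{z/2}-1)$. If $\kappa(s-p)\le0$, then
\[
D=K|H|-c(1-e^{-z/2})(1+e^{-z/2})\ge\tfrac12K|H|(1-e^{-z/2})\ge c(1-e^{-z/2})^2.
\]
Since $e^{z/2}-1\ge1-e^{-z/2}\ge\zeta/3$, in both cases (c) follows by averaging the two lower bounds.
\end{proof}

\begin{proposition}\label{prop:CFL}
Assume \textup{(H)}. There is $\lambda_0>0$, depending only on $\theta$ and $V$, such that, if $\lambda\le\lambda_0$ for all $k$, then $\varsigma(\bar u-\bar av(p))\le0$ at every contact.
\end{proposition}

\begin{proof}
Suppose that $\varsigma(\bar u-\bar av(p))=2\eps>0$. Let $c,K$ be as in Lemma~\ref{lem:structure} and $\kappa\coloneqq\varsigma K$. We use two parameters $A\ge1$ and $\delta\in(0,1)$, to be chosen in Step~4, and we assume that $A\lambda\le1$. Constants $C_p$ may depend on $\theta$, $V$ and $p$. Neither $C$ nor $C_p$ depends on $A$, $\delta$ or $k$.

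\smallskip
\textbf{Step~1: The Lyapunov functional.}\\
Fix $r>0$ so small that $[\bar z-r,\bar z+r]$ contains neither $0$ nor $1$, except possibly as its midpoint, and that for $|t-\bar t|,|z-\bar z|\le r$
\[
|\partial_z\Phi-p|\le\delta,\qquad\varsigma(\partial_t\Phi-\bar av(p))\ge\eps,\qquad|a(\Phi)-\bar a|\le\delta/2.
\]
Let $i_-\le i\le i_+$ be the indices occurring in $Q_r$, and put $w_i\coloneqq\exp(KNy_i)$ and $e_i\coloneqq a_i-\bar a$. There is $\gamma>0$ such that, for large $k$,
\begin{equation}\label{eq:tiny}
w_i\le e^{-\gamma N}\quad\text{on }Q_r\setminus Q_{r/2},\qquad w_i|e_i|\le\delta w_i+Ce^{-\gamma N}\quad\text{on }Q_r.
\end{equation}
The first bound follows from~\eqref{eq:contact}. For the second, note that a particle moves by at most $C\tau$ in one step. Hence $|e_i|>\delta$ forces $|y_i|\ge\delta/C$, and then $y_i\le-\delta/C$ by~\eqref{eq:contact}. We define
\[
\F(t)\coloneqq\sum_{i=i_-}^{i_+}w_iE_i,\qquad E_i\coloneqq1-\sigma\kappa v(p)\beta_i-\sigma Ac\beta_i^2.
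\]
Since $E_i\to1$ as $\sigma\to0^+$ and $E_i=1$ at $\sigma=\lambda$, the function $\F$ is continuous across the steps. By Lemmas~\ref{lem:alpha} and~\ref{lem:structure}(a), $|E_i-1|\le C\lambda|\beta_i|$. In particular $\frac12\le E_i\le2$ if $\lambda$ is small.

\smallskip
\textbf{Step~2: A differential inequality.}\\
Let $H_i\coloneqq v(s_i)-v(p)$ and $F_i\coloneqq\frac12(v'(s_i)\alpha_i^2-c\bar a^2)$. By~\eqref{eq:EL} and the choice of $r$,
\begin{align*}
\partial_\sigma w_i&=\kappa w_i(v(s_i)\alpha_i-\partial_t\Phi)\le w_i\big(\kappa H_i\alpha_i+\kappa v(p)(\beta_i+e_i)-K\eps\big),\\
\partial_\sigma E_i&=-\kappa v(p)\beta_i-Ac\beta_i^2-\sigma\big(\kappa v(p)+2Ac\beta_i\big)(F_i-F_{i-1}).
\end{align*}
In $\partial_\sigma(w_iE_i)$, the two terms containing $\kappa v(p)\beta_i$ add up to
\[
w_i(E_i-1)\kappa v(p)\beta_i\le-\sigma Ac\,\kappa v(p)w_i\beta_i^3\le Ccw_i\beta_i^2.
\]
Moreover $|E_i\alpha_i-\bar a|\le C(|\beta_i|+|e_i|)$, and $2\sigma A|\beta_iF_j|\le\beta_i^2+(A\lambda)^2F_j^2$. Therefore
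\begin{align*}
\partial_\sigma(w_iE_i)\le{}&\bar a\kappa w_iH_i+CKw_i|H_i\beta_i|-\sigma\kappa v(p)w_i(F_i-F_{i-1})+(A\lambda)^2cw_i(F_i^2+F_{i-1}^2)\\
&-w_i\big((A-C)c\beta_i^2+\tfrac12K\eps-C_p|e_i|\big).
\end{align*}
We set $w_{i_--1}=w_{i_++1}=0$, sum over $i$, sum by parts in the third term, and subtract the null sum $\bar ac\sum_{i=i_--1}^{i_+}(w_{i+1}-w_i)$. For $i_-\le i<i_+$ we then replace $w_{i+1}$ by
\begin{equation}\label{eq:wtilde}
\tilde w_i\coloneqq w_ie^{\kappa(s_i-p)},\qquad\text{noting that}\quad|w_{i+1}-\tilde w_i|\le C_p\delta w_{i+1}.
\end{equation}
Using also~\eqref{eq:tiny}, we arrive at
\begin{equation}\label{eq:dF}
\partial_\sigma\F\le\sum_iB_i-\sum_{i=i_-}^{i_+}w_i\big((A-C)c\beta_i^2+\tfrac12K\eps-C_p\delta\big)+C_pNe^{-\gamma N},
\end{equation}
where, with $W_i\coloneqq\max\{w_i,\tilde w_i\}$ and $D_i\coloneqq c(\tilde w_i-w_i)-\kappa w_iH_i$,
\[
B_i\coloneqq-\bar aD_i+CKw_i|H_i\beta_i|+\sigma\kappa v(p)(\tilde w_i-w_i)F_i+2(A\lambda)^2cW_iF_i^2.
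\]
The first sum in~\eqref{eq:dF} runs over $i_-\le i<i_+$, with one more term in two cases. If $\bar z=0$, then $\varsigma=1$ and we include $i=-1$, with $w_{-1}=0$ and $\tilde w_{-1}\coloneqq w_0$. If $\bar z=1$, then $\varsigma=-1$ and we include $i=N$, with $\tilde w_N\coloneqq0$. Both are the limiting case $s_i\to+\infty$ of the relation defining $\tilde w_i$ in~\eqref{eq:wtilde}, so Lemma~\ref{lem:structure} applies to them by continuity. Any other end of the index range lies outside $Q_{r/2}$, and its contribution is contained in the last term of~\eqref{eq:dF}.

\smallskip
\textbf{Step~3: Estimate of $B_i$.}\\
We claim that there is $\lambda_*\in(0,1]$, depending only on $\theta$ and $V$, such that
\begin{equation}\label{eq:Bi}
B_i\le Ccw_i(\beta_i^2+e_i^2)\qquad\text{if }A\lambda\le\lambda_*.
\end{equation}
Let $\zeta_i\coloneqq\min\{1,K|s_i-p|\}$. By Lemma~\ref{lem:structure}(c),
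\[
D_i\ge\tfrac1{18}cW_i\zeta_i^2+\tfrac1{12}Kw_i|H_i|\zeta_i.
\]

Assume first that $\zeta_i=1$. The second term of $B_i$ is at most $C\lambda Kw_i|H_i|$, and the fourth is at most $C(A\lambda)^2cW_i$. In the third term, $\kappa(\tilde w_i-w_i)$ has the sign of $s_i-p$. If $s_i<p$ we use $F_i\ge-Cc$, and if $s_i>p$ we use $F_i\le Cv'(s_i)$. In both cases, Lemma~\ref{lem:structure}(a) bounds this term from above by $C\lambda cW_i$. Since $\bar a\ge\inf a>0$, we get $B_i\le0$ when $A\lambda$ is small.

Assume now that $\zeta_i<1$. Then $W_i\le3w_i$ and $|\tilde w_i-w_i|\le2\zeta_iw_i$. Lemma~\ref{lem:structure}(b) gives $K|H_i|\le2c\zeta_i$ and $|F_i|\le Cc(\zeta_i+|\beta_i|+|e_i|)$. Since $c\le C$,
\[
B_i\le cw_i\Big(-\tfrac{\bar a}{18}\zeta_i^2+C\zeta_i|\beta_i|+CA\lambda\,(\zeta_i+|\beta_i|+|e_i|)^2\Big),
\]
and~\eqref{eq:Bi} follows from Young's inequality.

\smallskip
\textbf{Step~4: Conclusion.}\\
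We insert~\eqref{eq:Bi} in~\eqref{eq:dF}, and bound $w_ie_i^2\le Cw_i|e_i|$ by~\eqref{eq:tiny}. We choose $A$, depending only on $\theta$ and $V$, so large that the total coefficient of $cw_i\beta_i^2$ is negative, and we take $\lambda_0\le\lambda_*/A$. Then we choose $\delta$ so small that $C_p\delta\le K\eps/2$. This leaves $\partial_\sigma\F\le C_pNe^{-\gamma N}$. Since $\F(\bar t-r)\le CNe^{-\gamma N}$ by~\eqref{eq:tiny}, we obtain
\[
w_i\le2\F\le C_pN^2e^{-\gamma N}\qquad\text{on }Q_r.
\]
Thus $\limsup_k\max_{Q_r}y\le-\gamma/K$, which contradicts~\eqref{eq:contact}.
\end{proof}

\begin{remark}\label{rem:linear}
A formal computation, not used in the proofs, explains the role of $\lambda$. Let $a\equiv1$, and linearize one step around an infinite uniform stream with gap $p$. To leading order in $\lambda$, the derivative of $x_i^n$ with respect to $x_{i-1}^{n-1}$ is $-\lambda^2v(p)v''(p)/4$. So the step is not order preserving where $m''>0$. Moreover, a Fourier mode of small wave number $\xi$ is multiplied in modulus by
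\[
1-\tfrac\lambda2\big(v'(p)-\tfrac\lambda2v(p)v''(p)\big)\xi^2+O(\xi^4).
\]
The numerical viscosity therefore turns negative at densities where $\lambda\,m\,m''>2|\theta'|$.
\end{remark}

\subsection{Strong compactness}

We write $v_i\coloneqq v(s_i)$, so that $v_{-1}=v_N=\theta(0)$. We consider the vectors in $\R^{N+1}$ with components $\Delta_i\coloneqq v_i-v_{i-1}$ and $b_i\coloneqq v_i\beta_i$, and denote by $|\cdot|$ the Euclidean norm.

\begin{lemma}\label{lem:weakBV}
Assume \textup{(H)}. After decreasing $\lambda_0$, still depending only on $\theta$ and $V$, for $\lambda\le\lambda_0$ we have
\[
\int_0^T\big(|\Delta|^2+|b|^2\big)\,\dd t\le C_T,
\]
with $C_T$ independent of $k$.
\end{lemma}

\begin{proof}
The velocities $\dot x_i=a_iv_i+b_i$ are bounded, so $x_N-x_0\le C_T$ and $\sum_i|a_{i+1}-a_i|\le C_T$. With $v_i'\coloneqq v'(s_i)$, equation~\eqref{eq:EL} gives
\[
\partial_\sigma b_i=v_i'\beta_i(\dot x_{i+1}-\dot x_i)+\tfrac12v_i(v_i'-v_{i-1}')\alpha_i^2+\tfrac12v_iv_{i-1}'(\alpha_i^2-\alpha_{i-1}^2).
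\]
By (H) and $v\le C\omega$ we have $|(vv')'|\le Cv'$, whence $v_i|v_i'-v_{i-1}'|\le C|\Delta_i|$. Moreover, for $i\ge1$,
\[
|\dot x_i-\dot x_{i-1}|+v_i|\alpha_i-\alpha_{i-1}|\le C\big(|\Delta_i|+|b_i|+|b_{i-1}|+|a_i-a_{i-1}|\big).
\]
Thus $|\partial_\sigma b|\le C(|\Delta|+|b|)+C_T$. Since $b=0$ at $\sigma=\lambda$, Gronwall's lemma yields
\begin{equation}\label{eq:b}
\int_{t_{n-1}}^{t_n}|b|^2\,\dd t\le C\lambda^2\int_{t_{n-1}}^{t_n}\big(|\Delta|^2+C_T\big)\,\dd t.
\end{equation}
Let $S\coloneqq\frac1N\sum_{i<N}\int_\ell^{s_i}(v(s)-\theta(0))\,\dd s$, so that $|S|\le C_T$. Using $2\Delta_iv_i=\Delta_i^2+v_i^2-v_{i-1}^2$ and summing by parts, we find
\[
\dot S=-\sum_{i=0}^N\Delta_i(a_iv_i+b_i)\le-\frac{\inf a}2|\Delta|^2+|\Delta||b|+C_T.
\]
We integrate over the steps that meet $[0,T]$. By~\eqref{eq:b}, the mixed term is absorbed if $\lambda_0$ is small.
\end{proof}

\begin{proposition}\label{prop:strong}
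Assume \textup{(H)} and $\lambda\le\lambda_0$. If $m$ is not affine on any interval, then $\rho_k\to\rho_\infty$ in $L^1((0,T)\times\R)$.
\end{proposition}

\begin{proof}
Let $\eta\in C^2([0,R])$ vanish near $0$ and be affine near $R$. In this proof, constants may also depend on $\eta$, $T$ and the initial data. We define
\[
g(\rho)\coloneqq\eta(\rho)-\rho\eta'(\rho),\qquad h(\rho)\coloneqq\int_0^\rho g\theta',\qquad q\coloneqq\eta\theta-h,
\]
so that $q'=\eta'm'$. By (H) we have $|g'|\le C|\theta'|$. Hence $g_i\coloneqq g(1/s_i)$ and $h_i\coloneqq h(1/s_i)$ satisfy
\begin{equation}\label{eq:gh}
|g_{i+1}-g_i|\le C|\Delta_{i+1}|,\qquad|h_{i+1}-h_i-g_i\Delta_{i+1}|\le C\Delta_{i+1}^2,\qquad g_N=h_N=0.
\end{equation}
Let $u_k(t,\cdot)$ be the piecewise affine function with $u_k(t,x_i)=\dot x_i$. Then, in the sense of distributions,
\[
\partial_t\eta(\rho_k)+\partial_x\big(\eta(\rho_k)u_k\big)=g(\rho_k)\,\partial_xu_k.
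\]
Put $\tilde b_i\coloneqq\dot x_i-a(x_i)v_i=b_i+O(1/N)$ and $\Lambda_i\coloneqq|\Delta_{i+1}|+|\tilde b_i|+|\tilde b_{i+1}|+1/N$. By Lemma~\ref{lem:weakBV}, $\int_0^T\sum_i\Lambda_i^2\,\dd t\le C$. A cell $(x_i,x_{i+1})$ on which $\eta(\rho_k)$ or $g(\rho_k)$ is non-zero has length at most $C/N$, and on such a cell $|u_k-a\theta(\rho_k)|+|\dot x_{i+1}-\dot x_i|\le C\Lambda_i$.

For $\psi\in C_c^\infty((0,T)\times\R)$, we write $\psi_i\coloneqq\psi(t,x_i)$. We use $\approx$ for equality up to terms whose time integral is bounded by $C\|\psi\|+CN^{-1/2}\|\partial_x\psi\|_{L^2}$. By the Cauchy--Schwarz inequality, the sum of $\Lambda_i\int_{x_i}^{x_{i+1}}|\partial_x\psi|\,\dd x$ over the above cells is such a term. Hence $\int\eta(\rho_k)(u_k-a\theta(\rho_k))\partial_x\psi\,\dd x\approx0$, and
\[
\int g(\rho_k)\,\partial_xu_k\,\psi\,\dd x\approx\sum_{i<N}g_i\Delta_{i+1}a(x_{i+1})\psi_{i+1}+\sum_{i<N}g_i\psi_i(\tilde b_{i+1}-\tilde b_i).
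\]
By~\eqref{eq:gh} and summation by parts, the second sum is $\approx0$, while the first is
\[
\approx\sum_{i<N}(h_{i+1}-h_i)a(x_{i+1})\psi_{i+1}\approx-\int h(\rho_k)\,\partial_x(a\psi)\,\dd x\approx-\int a\,h(\rho_k)\,\partial_x\psi\,\dd x.
\]
Altogether,
\[
\big|\big\langle\partial_t\eta(\rho_k)+\partial_x(a\,q(\rho_k)),\psi\big\rangle\big|\le C\|\psi\|+CN^{-1/2}\|\partial_x\psi\|_{L^2}.
\]
These distributions are therefore the sum of a bounded sequence of measures and of a sequence vanishing in $H^{-1}$. They are also bounded in $W^{-1,\infty}$, so they are precompact in $H^{-1}_{\mathrm{loc}}$ by Murat's lemma~\cite{Murat}.

Since $a>0$, the div-curl lemma shows that any Young measure of $(\rho_k)$ satisfies Tartar's commutation relation for all the above pairs $(\eta,q)$. The derivatives $\eta'$ are dense in $L^1((0,R))$, so the relation holds for all Lipschitz entropies. By Tartar's theorem~\cite{Tartar}, the Young measure is then supported, at almost every point, in an interval on which $m$ is affine. It is thus a Dirac mass, and the claim follows because the supports of $\rho_k$ are uniformly bounded on $[0,T]$.
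\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Since $p\,m(1/p)=v(p)$, Lemma~\ref{lem:zero} in case (i) and Proposition~\ref{prop:CFL} in case (ii) give~\eqref{eq:visc} with $f=m$ at every contact. It remains to consider test functions with $\partial_x\varphi\in\{0,R\}$. We have $0\le\dot x_i\le Cv(s_i)$ and $m(\rho)\le C\min\{\rho,R-\rho\}$. Hence~\eqref{eq:flux} and~\eqref{eq:riemann} give
\[
0\le-\partial_tU,\qquad-\partial_tU\le C\partial_xU,\qquad-\partial_tU\le C(R-\partial_xU)
\]
in the sense of distributions. Each inequality is a one-sided bound on the derivative of $U$ in a fixed direction, so it is inherited by any test function at a touching point. If $\partial_x\varphi\in\{0,R\}$ there, we get $\partial_t\varphi=0=m(\partial_x\varphi)$. Thus $U$ is the viscosity solution of~\eqref{eq:HJ} with $f=m$, and $\rho_\infty=\rho$ by Lemma~\ref{lem:HJ}. The strong convergence is Proposition~\ref{prop:strong}.
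\end{proof}

\section{Convergence of the JKO scheme to the relaxed conservation law}\label{sec:long}

\subsection{A lower bound for a single step}

Let $\hat v(s)\coloneqq s\,\hat m(1/s)$. An inequality $m(\rho)\le b\rho+c$ on $[0,R]$ is equivalent to $v(s)\le b+cs$ on $[\ell,+\infty)$. Hence, for every $p\in(\ell,+\infty)$, there is an affine function $\Gamma$, with slope $c\ge0$, such that
\[
\Gamma\ge v\quad\text{on }[\ell,+\infty),\qquad\Gamma(p)=\hat v(p)\le\theta(0).
\]
Moreover, either $v(p)=\hat v(p)$, or
\begin{equation}\label{eq:face}
\Gamma(s^\pm)=v(s^\pm)\qquad\text{for some }\ell\le s^-<p<s^+<+\infty.
\end{equation}
Indeed, $1/s^\pm$ are the endpoints of the component of $\{m<\hat m\}$ containing $1/p$. If the left endpoint were $0$, we would get $\hat v(p)=v(s^-)\le v(p)$, so $s^+$ is finite.

The next lemma says that, in a long step, particles which start ahead of a nearly uniform stream advance at least at the relaxed speed.

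\begin{lemma}\label{lem:onestep}
Let $p\in(\ell,+\infty)$, $a_*>0$ and $\eps\in(0,1)$. There are $\delta,L,\Lambda>0$ such that the following holds whenever $\lambda\ge\Lambda$. Let $n\ge1$, $x_*\in\R$, and let $j$ be an index with $L\lambda\le j\le N$. Set
\[
I\coloneqq\{i\in\mathbb Z:|i|\le L\lambda,\ j+i\le N\},\qquad\xi_i(\sigma)\coloneqq N\big(x_{j+i}(t_{n-1}+\sigma/N)-x_*\big).
\]
Assume that $a(x)\ge a_*$ for $|x-x_*|\le(p+1)L\tau$, and that $\xi_i(0)\ge pi-\delta|i|$ for all $i\in I$. Then
\[
\xi_0(\lambda)\ge(a_*\hat v(p)-\eps)\lambda.
\]
\end{lemma}

\begin{proof}
In this proof, dots denote derivatives in $\sigma$, we write $s_i$ for $s_{j+i}$, and $C$ depends only on $\theta$, $p$, $a_*$. It suffices to obtain the conclusion with $C\eps$ in place of $\eps$. We take $\delta\in(0,\eps)$ so small that $p'\coloneqq p-3\delta>(p+\ell)/2$, and also $p'>s^-$ in case~\eqref{eq:face}.

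\smallskip
\textbf{Step~1: A train of platoons.}\\
If $v(p)=\hat v(p)$, let $\Pi\coloneqq0$ and $P\coloneqq1$. Otherwise, let $\Pi$ be a $P$-periodic Lipschitz function such that $p'+\Pi'$ equals $s^-$ on one subinterval of the period and $s^+$ on the rest. The period $P$ is chosen below. We define
\[
\mu(\sigma)\coloneqq a_*\Big(1-\eps+\frac{\eps\sigma}\lambda\Big),\qquad\bar\mu(\sigma)\coloneqq\int_0^\sigma\mu,
\]
and, for $i\in\mathbb Z$ and a phase $\chi\in[0,P]$,
\[
\phi_i(\sigma)\coloneqq pi-2\delta|i|+\Gamma(p')\bar\mu(\sigma),\qquad Y_i(\sigma)\coloneqq\phi_i(\sigma)+\Pi\big(i+c\bar\mu(\sigma)+\chi\big).
\]
The gaps $g_i\coloneqq Y_{i+1}-Y_i$ satisfy $\ell+\delta\le g_i\le C$, and $\dot Y_i=\mu\,\Gamma(p'+\Pi')$. We have the elementary inequality
\begin{equation}\label{eq:young}
\frac{u^2}{2v(s)}-\mu u\ge-\frac{\mu^2}2v(s).
\end{equation}
Together with $\Gamma\ge v$, it shows that
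\[
G_i\coloneqq\frac{\dot Y_i^2}{2v(g_i)}-\mu\dot Y_i+\frac{\mu^2}2\Gamma(g_i)\ge0.
\]
We claim that, for a suitable $P=P(\delta)$,
\begin{equation}\label{eq:G}
\frac1P\int_0^PG_i(\sigma)\,\dd\chi\le C\delta\qquad\text{for all }i\text{ and }\sigma.
\end{equation}
If $v(p)=\hat v(p)$, this holds because $g_i=p+O(\delta)$ and $\dot Y_i=\mu v(p)+O(\delta)$. In case~\eqref{eq:face}, suppose that $p'+\Pi'\equiv s^\pm$ on the unit interval starting at $i+c\bar\mu+\chi$. Then $\dot Y_i=\mu v(s^\pm)$ and $s^\pm<g_i\le s^\pm+5\delta$, so $G_i\le\frac52\mu^2c\delta$. The remaining phases have measure at most $2$, and for them $G_i\le C/v(\ell+\delta)$. Thus~\eqref{eq:G} holds for large $P$. We fix $B=B(\delta)$ such that $|Y_i-\phi_i|\le B$ and $g_i\le B$.

\smallskip
\textbf{Step~2: Comparison.}\\
Let $L\coloneqq2a_*\theta(0)/\delta$; we may assume $L\ge1$ and $\lambda\ge2$. Particles move forward, so
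\begin{equation}\label{eq:window}
\phi_i(\sigma)-\xi_i(\sigma)\le-\delta|i|+a_*\theta(0)\sigma\qquad\text{for }i\in I.
\end{equation}
Hence $\phi_i>\xi_i$ is possible only if $\sigma>0$ and $|i|<L\lambda/2$. The non-increasing function
\[
\nu(h)\coloneqq\int_0^\lambda\#\{i\in I:\phi_i(\sigma)-\xi_i(\sigma)>h\}\,\dd\sigma,\qquad h\ge0,
\]
therefore satisfies $\nu(0)\le C\lambda^2/\delta$.

Fix $h\ge0$. Let $d_i\coloneqq(Y_i-B-h-\xi_i)_+$ for $i\in I$, and $d_i\coloneqq0$ for the other particles. The set $S\coloneqq\{(i,\sigma):d_i(\sigma)>0\}$ is contained in $\{\phi-\xi>h\}$. The curve $\xi+d$ starts at $\xi(0)$. Its $i$-th gap is at least $g_i$ on $S$ and at least $s_i$ outside $S$, so it is admissible. Its velocity is $\dot Y_i$ a.e.\ on $S$ and $\dot\xi_i$ a.e.\ outside $S$. On $S$, both $|\xi_i|$ and $|\xi_i+d_i|$ are at most $(p+1)L\lambda$. Since $v$ is non-decreasing, Proposition~\ref{prop:CDR}(a) gives
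\[
a_*\sum_id_i(\lambda)\le\int_S\left(\frac{\dot Y_i^2}{2v(g_i)}-\frac{\dot\xi_i^2}{2v(s_i)}\right),
\]
where $\int_S$ stands for summation in $i$ and integration in $\sigma$. As $\mu(\lambda)=a_*$, the left-hand side equals $\int_S\big(\dot\mu\,d_i+\mu(\dot Y_i-\dot\xi_i)\big)$. Using~\eqref{eq:young} for $\xi_i$, we obtain
\begin{equation}\label{eq:comparison}
\frac{\eps a_*}\lambda\int_Sd_i\le\int_SG_i+\int_S\frac{\mu^2}2\big(v(s_i)-\Gamma(g_i)\big).
\end{equation}

At a fixed time, let $\{i_1,\dots,i_2\}$ be a maximal block of consecutive indices in $S$. By~\eqref{eq:window} we have $i_1-1\in I$. Since $d_{i_1-1}=0$, it follows that $d_{i_1}\le g_{i_1-1}\le B$. For $i_1\le i<i_2$ we have $v(s_i)-\Gamma(g_i)\le c(s_i-g_i)=c(d_i-d_{i+1})$. Hence
\[
\sum_{i=i_1}^{i_2}\big(v(s_i)-\Gamma(g_i)\big)\le cB+\theta(0),
\]
even if $i_2$ is the leading particle. Moreover $h<\phi_{i_1}-\xi_{i_1}\le h+3B$, so the time integral of the number of blocks is at most $\nu(h)-\nu(h+3B)$.

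In~\eqref{eq:comparison} we now use $\int_Sd_i\ge\eps\lambda\,\nu(h+2B+\eps\lambda)$. We also enlarge the domain of the integral of $G_i$ to $\{\phi-\xi>h\}$, which does not depend on $\chi$. Averaging in $\chi$ and using~\eqref{eq:G}, we conclude that
\begin{equation}\label{eq:degiorgi}
\eps^2a_*\,\nu(h+2B+\eps\lambda)\le C\delta\,\nu(h)+C(1+B)\big(\nu(h)-\nu(h+3B)\big).
\end{equation}

\smallskip
\textbf{Step~3: Iteration.}\\
Given $h_0\ge0$, we average~\eqref{eq:degiorgi} over $h\in[h_0,h_0+\eps\lambda]$. The mean of $\nu(h)-\nu(h+3B)$ is at most $3B\nu(h_0)/(\eps\lambda)$. Therefore, if $\lambda\ge\Lambda$ with $\Lambda$ large in terms of $\delta$ and $\eps$,
\[
\nu(h_0+3\eps\lambda)\le C\delta\eps^{-2}\nu(h_0).
\]
Applying this twice yields $\nu(6\eps\lambda)\le C\delta\eps^{-4}\lambda^2$.

Suppose that $\xi_0(\lambda)<\phi_0(\lambda)-7\eps\lambda$. For $-\eps\lambda/C\le i\le0$ and $\lambda-\eps\lambda/C\le\sigma\le\lambda$ we then have
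\[
\xi_i(\sigma)\le\xi_0(\lambda)<\phi_i(\sigma)-6\eps\lambda.
\]
Thus $\nu(6\eps\lambda)\ge\eps^2\lambda^2/C$, which is impossible once $\delta$ is a sufficiently small multiple of $\eps^6$. With this choice of $\delta$,
\[
\xi_0(\lambda)\ge(\hat v(p)-3c\delta)(1-\eps/2)a_*\lambda-7\eps\lambda\ge(a_*\hat v(p)-C\eps)\lambda.\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

Iterating Lemma~\ref{lem:onestep} gives one of the two viscosity inequalities.

\begin{proposition}\label{prop:sub}
If $\lambda\to+\infty$, then $U$ is a viscosity subsolution of~\eqref{eq:HJ} with $f=\hat m$.
\end{proposition}

\begin{proof}
Since $U$ is non-increasing in time, every test function has $\partial_t\varphi\le0$ at the touching point. This settles the case $\partial_x\varphi\in\{0,R\}$. Suppose then that $\bar u<\bar a\hat v(p)$ at a contact of sign $-1$. Choose $a_*\in(0,\bar a)$ and $\eps\in(0,1)$ with $\bar u<a_*\hat v(p)-\eps$, and let $\delta,L,\Lambda$ be given by Lemma~\ref{lem:onestep}. Fix $r\in(0,\bar z)$ so small that, on the square $|t-\bar t|,|z-\bar z|\le r$,
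\[
|\partial_z\Phi-p|\le\delta,\qquad\partial_t\Phi\le a_*\hat v(p)-\eps,\qquad a(\Phi)>a_*.
\]
By~\eqref{eq:contact}, there is $\gamma>0$ such that $y\le-\gamma$ on $Q_r\setminus Q_{r/2}$ for large $k$. We may also assume that $a\ge a_*$ within distance $2\gamma$ of the values of $\Phi$ on the square.

We show by induction on $n$ that, for large $k$, we have $y_j(t_n)\le-\gamma$ whenever $(t_n,j)\in Q_r$. Only $(t_n,j)\in Q_{r/2}$ needs to be considered. Put $x_*\coloneqq\Phi(t_{n-1},j/N)-\gamma$. Since $L\lambda/N=L\tau\to0$, we have $j\ge L\lambda$, and the induction hypothesis gives
\[
x_{j+i}(t_{n-1})\ge\Phi\Big(t_{n-1},\frac{j+i}N\Big)-\gamma\ge x_*+\frac{pi-\delta|i|}N\qquad\text{for all }i\in I.
\]
By Lemma~\ref{lem:onestep}, $x_j(t_n)\ge x_*+\tau(a_*\hat v(p)-\eps)\ge\Phi(t_n,j/N)-\gamma$, as required. Since particles move forward, it follows that $y\le-\gamma+O(\tau)$ on $Q_r$. This contradicts~\eqref{eq:contact}.
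\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
All integrals are over $(0,T)\times\R$. The functions $m(\rho_k(t))$ and $m(\rho_k(\lceil t/\tau\rceil\tau))$ are bounded and tight. Along a subsequence they converge weakly in $L^1$, to $m_1$ and $m_2$ respectively. Both sequences of densities converge weakly to $\rho_\infty$, and $\hat m$ is the infimum of the affine majorants of $m$. Hence
\[
0\le m_1,m_2\le\hat m(\rho_\infty).
\]
Let $J\coloneqq-\partial_tU\ge0$ and $\psi\in C_c^\infty((0,T)\times\R)$. We sum and integrate the inequality $2\dot x_i\psi(t,x_i)\le v(s_i)\psi(t,x_i)^2+v(s_i)\alpha_i^2$. By Proposition~\ref{prop:CDR}(c), \eqref{eq:flux} and~\eqref{eq:riemann}, we obtain
\begin{equation}\label{eq:energy}
2\langle J,\psi\rangle\le\int m_1\psi^2+\int m_2a^2.
\end{equation}
Since $m_1$ is bounded, $J\in L^2$ and~\eqref{eq:energy} holds for all $\psi\in L^2$. By monotone convergence it also holds for $\psi=a$.

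Being monotone in each variable, $U$ is differentiable almost everywhere~\cite{CC87}. Proposition~\ref{prop:sub} thus gives $J\ge a\hat m(\rho_\infty)$ a.e., and therefore
\[
2\int a^2\hat m(\rho_\infty)\le2\int aJ\le\int a^2(m_1+m_2)\le2\int a^2\hat m(\rho_\infty)<+\infty.
\]
We deduce that $J=a\hat m(\rho_\infty)$ and $m_1=\hat m(\rho_\infty)$ a.e. In particular, $U$ is Lipschitz and solves~\eqref{eq:HJ} with $f=\hat m$ almost everywhere. By concavity of $\hat m$ and Jensen's inequality, its mollifications at scale $\eps$ satisfy $\partial_tU^\eps+a\hat m(\partial_xU^\eps)\ge-C\eps$. Letting $\eps\to0^+$ shows that $U$ is also a viscosity supersolution. Hence $\rho_\infty=\hat\rho$ by Lemma~\ref{lem:HJ}. Finally, by concavity,
\[
\limsup_{k\to+\infty}\int\hat m(\rho_k)\le\int\hat m(\rho_\infty)=\int m_1=\lim_{k\to+\infty}\int m(\rho_k),
\]
which is~\eqref{eq:platoons}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:commute}]
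Theorems~\ref{thm:short}(i) and~\ref{thm:long} hold along arbitrary sequences. Hence, for every $\eps>0$, there is $\Lambda>0$ such that
\begin{align*}
\dist_T(\rho_{N,\tau},\rho)&\le\eps&&\text{if }N\ge\Lambda\text{ and }N\tau\le1/\Lambda,\\
\dist_T(\rho_{N,\tau},\hat\rho)&\le\eps&&\text{if }\tau\le1/\Lambda\text{ and }N\tau\ge\Lambda.
\end{align*}
This gives~\eqref{eq:iterated}. The centres of mass of $\rho$ and $\hat\rho$ are $C^1$ functions of time, with initial velocities $\int a\,m(\rho^0)\,\dd x$ and $\int a\,\hat m(\rho^0)\,\dd x$. If $m(\rho^0)<\hat m(\rho^0)$ on a set of positive measure, these velocities differ. Then $\dist_T(\rho,\hat\rho)>0$, and we conclude by taking $\eps=\frac12\dist_T(\rho,\hat\rho)$. Such data exist exactly when $m\ne\hat m$.
\end{proof}

\section{Concavity and metric gradient structures}\label{sec:nogo}

In this section $a=-V'\in C_c^\infty(\R)$, with no sign condition. Along the entropy solution of~\eqref{eq:LWR},
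\begin{equation}\label{eq:D}
-\frac{\dd}{\dd t}\V(\rho(t))=D(t)\coloneqq\int_\R m(\rho(t))\,a^2\,\dd x,
\end{equation}
and $D$ is continuous. The idea of the proof is that, by switching between potentials, one can steer an entropy solution into platoons. This makes the slope of $\V$ too large.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
\textbf{Step~1: Concavity is sufficient.}\\
This part is standard. Let $m$ be concave, and let $d=d_m$ be the distance of~\cite{DNS09,LM10}, restricted to $\X$. Its square is the infimum of the action $\int_0^1\!\int j^2/m(\rho)$ over solutions of $\partial_s\rho+\partial_xj=0$ with given endpoints. Entropy solutions are then absolutely continuous, with $|\rho'|^2\le D$. Along a curve $(\rho_s)$ of action $\delta^2$ we have $W_1(\rho_s,\rho_0)\le\sqrt{\theta(0)}\,\delta$ and
\[
\V(\rho_0)-\V(\rho_1)\le\delta\,\sup_s\left(\int m(\rho_s)a^2\,\dd x\right)^{1/2}.
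\]
By concavity, the last integral is weakly upper semicontinuous in $\rho_s$. Hence $|\partial\V|^2(\rho(t))\le D(t)$. Since~\eqref{eq:D} implies $D\le|\partial\V|(\rho)\,|\rho'|$ a.e., we obtain~\eqref{eq:maxslope}.

\smallskip
\textbf{Step~2: A cheaper curve.}\\
Let $m$ be non-concave. There are $0<r^-<r<r^+<R$ such that the chord $\rho\mapsto b\rho+c$ through the points $(r^\pm,m(r^\pm))$ satisfies $\kappa\coloneqq m(r)/(br+c)<1$. Set $j(\rho)\coloneqq\kappa(b\rho+c)$, so that $j(r)=m(r)$. Under the probability measure on $\{r^-,r^+\}$ with barycentre $r$, the mean of $j^2/m$ is $\kappa\,m(r)$. Hence there is a smooth $1$-periodic function $\Pi$ such that $r+\Pi'\in[r^-,r^+]$ and
\begin{equation}\label{eq:cheaper}
\int_0^1\frac{j(r+\Pi')^2}{m(r+\Pi')}\,\dd y<m(r).
\end{equation}
Take $\rho^0=r\mathbf 1_{[0,1/r]}$ and $a\in C_c^\infty(\R)$ with $a=1$ on $[0,1/r]$. By finite speed of propagation, $\rho=r$ on $[0,T]\times I$ for some $T>0$ and some open interval $I\subset[0,1/r]$.

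Fix $0<\bar t<\bar t+h<T$, let $\Omega\coloneqq(\bar t,\bar t+h)\times I$, and let $\chi\in C_c^\infty(\Omega;[0,1])$. On $\Omega$ we define
\[
\Psi\coloneqq\eps\chi\,\Pi\Big(\frac{x-\kappa bt}\eps\Big),\qquad\tilde\rho\coloneqq r+\partial_x\Psi,\qquad\tilde a\coloneqq\frac{m(r)-\partial_t\Psi}{m(\tilde\rho)},
\]
and we set $\tilde\rho\coloneqq\rho$ and $\tilde a\coloneqq a$ elsewhere. For small $\eps$, we have $\tilde a-a\in C_c^1(\Omega)$ and $\partial_t\tilde\rho+\partial_x(\tilde a\,m(\tilde\rho))=0$. On $\Omega$ we have $\tilde\rho=r+\chi\Pi'+O(\eps)$ and $\tilde a\,m(\tilde\rho)=j(\tilde\rho)+O(\eps)$. We choose $\chi=1$ outside a subset of $\Omega$ of small relative measure, and then $\eps$ small. By~\eqref{eq:cheaper},
\begin{equation}\label{eq:gain}
\int_{\bar t}^{\bar t+h}\!\!\int_\R m(\tilde\rho)\,\tilde a^2\,\dd x\,\dd t\le\int_{\bar t}^{\bar t+h}(D-2\gamma)\,\dd t,
\end{equation}
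with $\gamma>0$ independent of $\bar t$ and $h$.

\smallskip
\textbf{Step~3: Concavity is necessary.}\\
Choose forces $a^n(t,x)$ which are piecewise constant in $t$, smooth in $x$, equal to $a$ outside a compact subset of $I$, and such that $a^n\to\tilde a$ and $\partial_xa^n\to\partial_x\tilde a$ uniformly. Let $\rho^n$ be the entropy solution with force $a^n$ and $\rho^n(\bar t)=\rho(\bar t)$. The function $\tilde\rho$ is smooth on $\Omega$ and equals $\rho$ outside a compact subset of $\Omega$. It is therefore an entropy solution of the equation for $\rho^n$ with the source term $\partial_x((a^n-\tilde a)m(\tilde\rho))$, which tends to zero in $L^1$. By Kru\v{z}kov's estimate, $\rho^n\to\tilde\rho$ in $C^0([\bar t,\bar t+h];L^1(\R))$. As $\tilde\rho(\bar t+h)=\rho(\bar t+h)$,
\[
\V(\rho(\bar t))-\V(\rho^n(\bar t+h))\to\int_{\bar t}^{\bar t+h}D\,\dd t.
\]
Suppose now that $d$ generates~\eqref{eq:LWR}. We apply~\eqref{eq:maxslope} and~\eqref{eq:D} on each time interval where $a^n$ is constant. Together with~\eqref{eq:gain}, this gives, for large $n$,
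\[
d\big(\rho(\bar t),\rho^n(\bar t+h)\big)^2\le h\int_{\bar t}^{\bar t+h}\!\!\int_\R m(\rho^n)(a^n)^2\,\dd x\,\dd t\le h\int_{\bar t}^{\bar t+h}(D-\gamma)\,\dd t.
\]
By~\eqref{eq:maxslope} we may choose $\bar t$ such that $|\partial\V|^2(\rho(\bar t))=D(\bar t)$. Letting first $n\to+\infty$ and then $h\to0^+$, the definition of the slope yields
\[
D(\bar t)^2\le D(\bar t)\,\big(D(\bar t)-\gamma\big).
\]
This is impossible, because $D(\bar t)\ge m(r)|I|>0$.
\end{proof}

\end{document}
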